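\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\tn}[1]{\mathbb{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vg}{\vc{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\intO}[1]{\int_\Omega #1 \dd x}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\Ov}[1]{\overline{#1}}

\begin{document}

\title[Constant speed solutions of Euler systems]
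{Weak solutions of constant speed for Euler systems with non-local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the barotropic or pressureless Euler system with friction,
attraction-repulsion and alignment forces on the torus. Carrillo, Feireisl,
Gwiazda and \'Swierczewska-Gwiazda proved that all regular initial data without
vacuum give rise to infinitely many weak solutions. We give a short direct proof
that quotes no result on convex integration. The solutions are sought with
constant speed, and they are obtained by adding explicit plane waves to an
explicit subsolution. No growth restriction on the friction is needed. The same
construction yields the companion theorem on infinitely many dissipative
solutions.
\end{abstract}

\maketitle

\section{Introduction}
\label{i}

Hydrodynamic models of collective behavior describe a swarm by a density
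$\vr=\vr(t,x)$ and a velocity $\vu=\vu(t,x)$ obeying a system of Euler type:
\begin{align}
\partial_t\vr+\Div(\vr\vu)={}&0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)={}&-\Grad p(\vr)
 +\bigl(1-H(|\vu|^2)\bigr)\vr\vu-\vr\,\Grad K*\vr \nonumber\\
&+\vr\,\psi*(\vr\vu)-\vr\vu\,\psi*\vr . \label{i2}
\end{align}
Here $p$ is the pressure, $H$ the friction, $K$ the attraction-repulsion
potential and $\psi$ the alignment kernel. Convolutions are taken in the variable
$x$, which ranges over the torus $\Omega=(\R/2\mathbb{Z})^N$, $N\geq2$.

Carrillo, Feireisl, Gwiazda and \'Swierczewska-Gwiazda
\cite[Theorem 2.1]{CFGS} showed that \eqref{i1}, \eqref{i2} has infinitely many
weak solutions, with positive $C^2$ density and bounded velocity, for all regular
initial data without vacuum. Their proof has several layers. A Helmholtz
decomposition, a differential equation for the mean momentum and a Lam\'e system
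turn the problem into an abstract Euler system whose coefficients are causal
non-local operators of the unknown. That system is solved by Feireisl's theorem
\cite[Theorem 2.1]{F}, which combines a Baire category argument with the variable
coefficient oscillatory lemma of \cite{DFM}, see also \cite{C}. The oscillatory
lemma rests in turn on the convex hull analysis and the plane wave potentials of
De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}.

In this paper we replace this chain by one perturbation lemma and an iteration in
$L^2$, both proved in full. The only non-elementary facts we use are the $L^q$
estimate for the Laplacian and the compact Sobolev embedding. There are three
simplifications.
\begin{itemize}
\item We prescribe a \emph{constant speed} $|\vu|=\sigma$, whereas the kinetic
energy prescribed in \cite{CFGS} depends on the pressure and on an acoustic
potential. The friction becomes multiplication by a number. The mean momentum is
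then known in advance, and nothing is non-local in time.
\item The direction and amplitude of each wave are read off from the largest
eigenvalue of the Reynolds stress and its eigenvector. The single matrix identity
\eqref{key} takes the place of the convex geometry.
\item The waves solve the momentum equation only to leading order. The cut-off
error, the friction and the alignment force form one bounded oscillating
residual, which a compact inverse of the divergence turns into a uniformly small
stress. So no potential for the momentum equation is needed, and the non-local
term requires no separate theory.
\end{itemize}

Most of the individual devices have appeared before. The scheme of subsolutions
and localized waves is that of \cite{DS1,DS2}. The closest work to our
perturbation step is the recent paper of Demmel and Wiedemann
\cite[Lemma 4]{DW} on the incompressible Euler equations. They freeze the
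coefficients on small boxes and oscillate along the top eigenvector of the
Reynolds stress, with a phase carried by the frozen velocity, and we do the same.
Their lemma has no source terms and controls only the total energy. The nonlinear
term $H(|\vu|^2)$ calls for pointwise control, so we use a trace-free version of
their wave. Its direction is the one used to identify extreme points in
\cite[Lemma 3]{DS2} and \cite[Lemma 2.1]{CVY}. The absorption of oscillating
errors by a trace-free inverse divergence comes from \cite{DS3}; such an operator
is applied to the forces in \cite{CFGS}, and its use for the pressure is
suggested in \cite[Section 2.1]{F}. Almost orthogonal increments are a familiar
route to strong convergence, see for instance \cite[Section 6]{F}. The time shift
and gluing in Section \ref{d} follow Chen, Vasseur and Yu \cite{CVY}.

Section \ref{m} contains the hypotheses and the results. In Section \ref{r} we
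relax the equations to a linear system and write down a subsolution. The passage
from a subsolution to solutions is carried out in Section \ref{o}, which
completes the proof of the main theorem. Section \ref{d} deduces the result on
dissipative solutions. The weak-strong uniqueness theorems of \cite{CFGS} are
independent of convex integration and are not revisited.

\section{Preliminaries \& Main results}
\label{m}

\subsection{Hypotheses}

We assume throughout that
\begin{equation}\label{m1}
p\in C^1(0,\infty),\qquad H\in C[0,\infty),\ H\geq0,\qquad
K\in C^1(\Omega),\ \psi\in C(\Omega),\ \text{$K$ and $\psi$ even}.
\end{equation}
These conditions are weaker than those of \cite{CFGS}. They allow $p\equiv0$.

A balance law $\partial_t\vm+\Div\tn{S}=\vg$ between bounded fields on
$[t_0,t_1]\times\Omega$ is understood as
\begin{equation}\label{weak}
\left[\intO{\vm\cdot\varphi}\right]_{t=t_0}^{t=\tau}
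=\int_{t_0}^\tau\intO{\bigl(\tn{S}:\Grad\varphi+\vg\cdot\varphi\bigr)}\dd t
\end{equation}
for all $\tau\in[t_0,t_1]$ and $\varphi\in C^\infty(\Omega;\R^N)$, and likewise
for scalar laws. This implies
$\vm\in C_{\rm weak}([t_0,t_1];L^2(\Omega;\R^N))$. It also implies the
distributional formulation in $[t_0,t_1)\times\Omega$ with initial value
$\vm(t_0,\cdot)$, because sums of products $\zeta(t)\varphi(x)$ are dense among
test functions.

We write $\mean{\vg}=|\Omega|^{-1}\intO{\vg}$. Matrices carry the operator norm,
and symmetric matrices are ordered as quadratic forms.

\subsection{Main results}

We impose the initial conditions
\begin{equation}\label{m2}
\vr(0,\cdot)=\vr_0,\qquad \vu(0,\cdot)=\vu_0 .
\end{equation}

\begin{Theorem}\label{T1}
Let $N\geq2$, $T>0$, and assume \eqref{m1}. Let $\vr_0\in C^2(\Omega)$,
$\vr_0>0$, and $\vu_0\in C^2(\Omega;\R^N)$. Then problem \eqref{i1}, \eqref{i2},
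\eqref{m2} has infinitely many weak solutions with
\[
\vr\in C^2([0,T]\times\Omega),\quad \vr>0,\quad
\vu\in C_{\rm weak}([0,T];L^2(\Omega;\R^N))\cap L^\infty((0,T)\times\Omega;\R^N).
\]
More precisely, for every sufficiently large constant $\sigma$ there are
infinitely many such solutions with a common density and with $|\vu|=\sigma$
a.e.\ in $(0,T)\times\Omega$.
\end{Theorem}

\begin{Remark}\
\begin{itemize}
\item This contains \cite[Theorem 2.1]{CFGS}, where $N=2,3$, $\vu_0\in C^3$, and
$H$ is bounded (or, by a remark there, grows like a power less than one). It also
covers the friction $H(Z)=\alpha Z$, $\alpha>0$, of the underlying particle
model.
\item As in \cite{CFGS}, the kernels need not be even in this theorem, see
Remark \ref{Rodd}.
\end{itemize}
\end{Remark}

Next, introduce the energy
\[
\mathcal{E}(t)=\intO{\Bigl[\tfrac12\vr|\vu|^2+P(\vr)+\tfrac12\vr\,K*\vr\Bigr](t,\cdot)},
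\qquad P(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\dd z .
\]
Following \cite{CFGS}, a weak solution is called \emph{dissipative} if
$\mathcal{E}(\tau)\leq\mathcal{E}(0)+\int_0^\tau\mathcal{P}\dd t$ for all
$\tau\in[0,T]$, where
\begin{equation}\label{m3}
\mathcal{P}=\intO{\vr|\vu|^2\bigl(1-H(|\vu|^2)\bigr)}
-\int_\Omega\int_\Omega\psi(x-y)\vr(x)\vr(y)|\vu(y)-\vu(x)|^2\dd y\dd x .
\end{equation}
As a by-product we recover \cite[Theorem 2.2]{CFGS}.

\begin{Theorem}\label{T2}
Let $N\geq2$, $T>0$, and assume \eqref{m1} with $H$ bounded. For every positive
$\vr_0\in C^2(\Omega)$ there is $\vu_0\in L^\infty(\Omega;\R^N)$ for which
\eqref{i1}, \eqref{i2}, \eqref{m2} has infinitely many dissipative weak
solutions.
\end{Theorem}

\section{Reduction to a linear system}
\label{r}

\subsection{Prescribed speed}

Let $I$ be a compact time interval and $Q=I\times\Omega$. Fix a positive density
$\vr\in C^1(Q)$ and a positive speed $\sigma\in C(I)$. (A non-constant $\sigma$
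is needed only in Section \ref{d}.) Put
\[
\kappa=1-H(\sigma^2),\qquad
\A\vm=\vr\,\psi*\vm-\vm\,\psi*\vr,\qquad
\vc{f}=-\Grad p(\vr)-\vr\,\Grad K*\vr .
\]
Since $\psi$ is even and $\Grad K$ is odd,
\begin{equation}\label{zero}
\mean{\A\vm}=0\ \text{ for every }\vm,\qquad \mean{\vc{f}}=0 .
\end{equation}
Consider the following linear system for a vector field $\vm$ and a symmetric
matrix field $\tn{S}$:
\begin{equation}\label{lin}
\partial_t\vr+\Div\vm=0,\qquad
\partial_t\vm+\Div\tn{S}=\kappa\vm+\A\vm+\vc{f},\qquad
\tr\tn{S}=\vr\sigma^2 .
\end{equation}
With a pair $[\vm,\tn{S}]$ we associate its velocity and its \emph{defect}, or
Reynolds stress,
\[
\vu=\frac{\vm}{\vr},\qquad \tn{D}=\tn{S}-\frac{\vm\otimes\vm}{\vr}.
\]
The last equation in \eqref{lin} says that
\begin{equation}\label{trace}
\tr\tn{D}=\vr\,(\sigma^2-|\vu|^2).
\end{equation}
If \eqref{lin} holds and $\tn{D}=0$ a.e., then $|\vu|=\sigma$ and
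$\kappa=1-H(|\vu|^2)$ a.e., so $[\vr,\vu]$ is a weak solution of \eqref{i1},
\eqref{i2}.

A \emph{subsolution} is a solution $[\vm,\tn{S}]$ of \eqref{lin} that is
continuous on $Q$ and has $\tn{D}>0$ at every point of $Q$. By \eqref{trace},
every subsolution satisfies $|\vm|<\vr\sigma$. The next statement is proved in
Section \ref{o}.

\begin{Proposition}\label{P1}
Let $[\Ov{\vm},\Ov{\tn{S}}]$ be a subsolution. Then there are infinitely many
fields $\vm$ such that $[\vm,\vm\otimes\vm/\vr]$ solves \eqref{lin},
$\vm=\Ov{\vm}$ at both endpoints of $I$, and
$|\vm(t,\cdot)|\leq\vr(t,\cdot)\sigma(t)$ a.e.\ in $\Omega$ for every $t\in I$.
\end{Proposition}

\subsection{Inverse divergence}

We call a sequence $\vg_n\in C(Q;\R^N)$ \emph{oscillating} if it is uniformly
bounded and
\[
\sup_{t\in I}\left|\intO{\vg_n(t,\cdot)\cdot\varphi}\right|\to0
\quad\text{for every }\varphi\in C^\infty(\Omega;\R^N).
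\]
Such a sequence tends to zero weakly in $L^2(Q;\R^N)$.

\begin{Lemma}\label{L1}
To each $\vg\in C(Q;\R^N)$ with $\mean{\vg}\equiv0$ one can assign a continuous,
symmetric, trace-free matrix field $\B\vg$ on $Q$ so that
\[
\Div\B\vg=\vg,\qquad \|\B\vg\|_\infty\leq c(N)\|\vg\|_\infty,
\]
and $\|\B\vg_n\|_\infty\to0$ for every oscillating sequence with
$\mean{\vg_n}\equiv0$.
\end{Lemma}

\begin{proof}
At each time set $\vc{v}=\Delta_x^{-1}\vg$, where $\Delta_x^{-1}$ is the inverse
Laplacian on functions of zero mean, and
\[
\B\vg=\Grad\vc{v}+\Grad^t\vc{v}-\frac{1}{N-1}(\Div\vc{v})\,\tn{I}
-\frac{N-2}{N-1}\,\Grad^2\Delta_x^{-1}\Div\vc{v}.
\]
This matrix is symmetric, its trace is zero, and its divergence is
$\Delta_x\vc{v}=\vg$. Fix $q\in(N,\infty)$. The operator $\Delta_x^{-1}$ is
bounded from $W^{k,q}(\Omega)$ to $W^{k+2,q}(\Omega)$, $k=0,1$, and
$W^{1,q}(\Omega)$ is compactly embedded in $C(\Omega)$, see
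\cite[Chapters 7 and 9]{GT}. Hence $\B$ is a compact linear operator from the
zero mean fields in $L^q(\Omega)$ to $C(\Omega)$. This gives the bound and the
continuity of $\B\vg$ on $Q$. If $\vg_n$ is oscillating, let $t_n$ maximize
$\|\B\vg_n(t,\cdot)\|_{C(\Omega)}$. Then $\vg_n(t_n,\cdot)\to0$ weakly in
$L^q(\Omega)$, and by compactness these maxima tend to zero.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\label{sub}

Take $I=[0,T]$. By Proposition \ref{P1}, it suffices to find, for each large
constant $\sigma$, a positive $\vr\in C^2(Q)$ with $\vr(0,\cdot)=\vr_0$ and a
subsolution with $\vm(0,\cdot)=\vr_0\vu_0$. Indeed, the resulting velocities
$\vu=\vm/\vr$ are bounded and weakly continuous, since the momenta are and
$1/\vr\in C(Q)$.

Write $\vr_0\vu_0=\vc{V}+\vc{h}$ with $\vc{V}=\mean{\vr_0\vu_0}$. The function
$\Div\vc{h}$ is only $C^1$, so to get a $C^2$ density we use the classical device
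of mollifying at a variable scale. Choose $\omega\in C_c^\infty(\R^N)$ with
integral one, and let
\[
\vc{Y}(s,x)=s\int_{\R^N}\omega(z)\,\vc{h}(x+sz)\dd z,\qquad s\in\R .
\]
Then $\vc{Y}(0,\cdot)=0$, $\partial_s\vc{Y}(0,\cdot)=\vc{h}$ and
$\mean{\vc{Y}}\equiv0$. Integration by parts in $z$ gives
\[
\partial_{x_j}\vc{Y}=-\int_{\R^N}\partial_{z_j}\omega\;\vc{h}(x+sz)\dd z,\qquad
\partial_s\vc{Y}=\int_{\R^N}\bigl(\omega-\operatorname{div}_z(z\omega)\bigr)\,
\vc{h}(x+sz)\dd z .
\]
Both expressions are $C^2$ in $(s,x)$, so $\vc{Y}\in C^3(\R\times\Omega;\R^N)$.
Fix $\mu_0>0$ such that $\vr_0-\Div\vc{Y}(s,\cdot)>0$ for $0\leq s\leq1/\mu_0$.

Given $\sigma>0$, put $\mu=\mu_0+H(\sigma^2)$ and
$\theta(t)=(1-e^{-\mu t})/\mu\in[0,1/\mu_0]$, and define
\[
\vr(t,x)=\vr_0(x)-\Div\vc{Y}(\theta(t),x),\qquad
\vm(t,x)=e^{\kappa t}\vc{V}+e^{-\mu t}\,\partial_s\vc{Y}(\theta(t),x).
\]
The density is positive and of class $C^2$, the initial conditions hold, and
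$\partial_t\vr+\Div\vm=0$. As $\mu+\kappa=\mu_0+1$,
\[
\partial_t\vm-\kappa\vm
=e^{-2\mu t}\,\partial_s^2\vc{Y}(\theta(t),x)
-(\mu_0+1)\,e^{-\mu t}\,\partial_s\vc{Y}(\theta(t),x).
\]
This field has zero mean and is bounded on $Q$ independently of $\sigma$. The
functions $\vr$, $1/\vr$, $\Grad\vr$ and, because $\kappa\leq1$, also $\vm$ are
bounded independently of $\sigma$. In view of \eqref{zero}, the residual
\begin{equation}\label{res0}
\vg=\kappa\vm+\A\vm+\vc{f}-\partial_t\vm
\end{equation}
is therefore continuous, of zero mean, and bounded independently of $\sigma$. Set
\[
\tn{S}=\frac{\vr\sigma^2}{N}\,\tn{I}+\B\vg .
\]
Then $[\vm,\tn{S}]$ solves \eqref{lin}, and $\tn{D}\geq(c_1\sigma^2-c_2)\tn{I}$
with $c_1,c_2>0$ independent of $\sigma$. For large $\sigma$ this is the required
subsolution. \qed

\section{Oscillations and convergence}
\label{o}

In this section $(\cdot,\cdot)$ and $\|\cdot\|$ denote the scalar product and the
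norm of $L^2(Q)$, and $\Ov{\sigma}=\max_I\sigma$.

\subsection{Plane waves}

\begin{Lemma}\label{L2}
Let $[\vm,\tn{S}]$ be a subsolution with defect $\tn{D}$. There is a sequence of
subsolutions $[\vm+\vw_n,\tn{S}_n]$ such that $\vw_n$ vanishes at the endpoints
of $I$, $\vw_n\to0$ weakly in $L^2(Q;\R^N)$, and
\[
\|\tr\tn{D}\|\leq21N\Ov{\sigma}\,\|\vw_n\| .
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} We first choose the directions and amplitudes. Fix $\delta>0$ with
$\tn{D}\geq4\delta\tn{I}$ on $Q$. Take finitely many disjoint open boxes
$Q_j\subset I\times(-1,1)^N$ whose closures cover $Q$. Let $\tn{D}_j$, $\vu_j$ be
the values of $\tn{D}$, $\vu$ at the center of $Q_j$. Let $\lambda_j$ be the
largest eigenvalue of $\tn{D}_j$, and $a_j=\lambda_j/(5\Ov{\sigma})$. The $a_j$
are bounded independently of the boxes. By uniform continuity we may thus take
the boxes so small that
\begin{equation}\label{freeze}
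|\tn{D}-\tn{D}_j|+2a_j|\vu-\vu_j|\leq\delta\quad\text{on }\Ov{Q}_j .
\end{equation}
On $\Ov{Q}_j$ the largest eigenvalue of $\tn{D}$ then differs from $\lambda_j$ by
at most $\delta\leq\lambda_j/4$, so
\begin{equation}\label{comp}
\tfrac12\lambda_j\leq\tr\tn{D}\leq2N\lambda_j\quad\text{on }\Ov{Q}_j .
\end{equation}

Choose unit vectors $\xi_j$, $\eta_j$ with $\tn{D}_j\xi_j=\lambda_j\xi_j$ and
$\eta_j\perp\xi_j$. The symmetric matrix
\[
\tn{E}_j=\xi_j\otimes\vu_j+\vu_j\otimes\xi_j-2(\vu_j\cdot\xi_j)\,\xi_j\otimes\xi_j
\]
satisfies
\begin{equation}\label{cone}
\tr\tn{E}_j=0,\qquad \tn{E}_j\eta_j=(\vu_j\cdot\eta_j)\,\xi_j .
\end{equation}
For $s\in\R$ we have the identity
\begin{equation}\label{key}
\begin{split}
\tn{S}+s\tn{E}_j-{}&\frac{(\vm+s\xi_j)\otimes(\vm+s\xi_j)}{\vr}
=\tn{D}_j-\Bigl(2s\,\vu_j\cdot\xi_j+\frac{s^2}{\vr}\Bigr)\xi_j\otimes\xi_j\\
&+\Bigl[\tn{D}-\tn{D}_j+s\,\xi_j\otimes(\vu_j-\vu)+s\,(\vu_j-\vu)\otimes\xi_j\Bigr].
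\end{split}
\end{equation}
Let $|s|\leq a_j$ and $(t,x)\in\Ov{Q}_j$. By \eqref{trace} and \eqref{comp},
$|\vu_j|\leq\Ov{\sigma}$ and $\lambda_j\leq2\vr\Ov{\sigma}^2$, whence
\[
2s\,\vu_j\cdot\xi_j+\frac{s^2}{\vr}\leq\frac25\lambda_j+\frac{2}{25}\lambda_j
\leq\frac12\lambda_j .
\]
Moreover, $\lambda_j\xi_j\otimes\xi_j\leq\tn{D}_j$, and the square bracket in
\eqref{key} has norm at most $\delta$ by \eqref{freeze}. Consequently,
\begin{equation}\label{pos}
\tn{S}+s\tn{E}_j-\frac{(\vm+s\xi_j)\otimes(\vm+s\xi_j)}{\vr}
\geq\frac12\tn{D}_j-\delta\tn{I}\geq\delta\tn{I}
\quad\text{on }\Ov{Q}_j\ \text{ for }|s|\leq a_j .
\end{equation}

\medskip
{\bf Step 2.} Next we let $s$ oscillate. Pick $\chi_j\in C_c^\infty(Q_j)$ with
$0\leq\chi_j\leq1$ and $\int_{Q_j}\chi_j^2\geq|Q_j|/2$, and put
\[
\phi_j=\eta_j\cdot(x-t\vu_j),\qquad
\tn{J}_j=\xi_j\otimes\eta_j-\eta_j\otimes\xi_j .
\]
On $\Ov{Q}_j$ define
\[
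s_n=a_j\chi_j\cos(n\phi_j),\qquad \tn{W}_n=s_n\tn{E}_j,\qquad
\vw_n=\frac{a_j}{n}\,\tn{J}_j\Grad\bigl(\chi_j\sin(n\phi_j)\bigr).
\]
These functions are smooth on $Q$ and vanish at the endpoints of $I$. Since
$\tn{J}_j$ is constant and antisymmetric, $\mean{\vw_n}\equiv0$ and
$\Div\vw_n=0$. Since $\tn{J}_j\eta_j=\xi_j$,
\begin{equation}\label{wave}
\vw_n=s_n\xi_j+\frac{a_j}{n}\sin(n\phi_j)\,\tn{J}_j\Grad\chi_j .
\end{equation}
Differentiating, we find
\[
\begin{split}
\partial_t\vw_n+\Div\tn{W}_n={}&-na_j\chi_j\sin(n\phi_j)
\bigl(\tn{E}_j\eta_j-(\vu_j\cdot\eta_j)\xi_j\bigr)\\
&+a_j\cos(n\phi_j)\bigl(\partial_t\chi_j\,\xi_j+\tn{E}_j\Grad\chi_j
-(\vu_j\cdot\eta_j)\tn{J}_j\Grad\chi_j\bigr)+O(1/n)
\end{split}
\]
uniformly, and the term of order $n$ vanishes by \eqref{cone}.

Thus both $\vw_n$ and $\partial_t\vw_n+\Div\tn{W}_n$ have the form
$\sum_j\vc{b}_j\cos(n\phi_j)+O(1/n)$, with
$\vc{b}_j\in C_c^\infty(Q_j;\R^N)$ independent of $n$. Write
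$\cos(n\phi_j)=n^{-1}\eta_j\cdot\Grad\sin(n\phi_j)$ and integrate by parts. This
shows that the integral of either field against $\varphi\in C^1(\Omega;\R^N)$ is
$O(\|\varphi\|_{C^1}/n)$, uniformly in $t$. Hence both sequences are oscillating.
So is the bounded sequence $\A\vw_n$, because
\[
\intO{\A\vw_n\cdot\varphi}
=\intO{\vw_n\cdot\bigl[\psi(-\,\cdot)*(\vr\varphi)-\varphi\,\psi*\vr\bigr]}
\]
and the bracket is bounded in $C^1(\Omega)$ uniformly in $t$.

\medskip
{\bf Step 3.} By Step 2, the residual
\begin{equation}\label{resn}
\vg_n=\kappa\vw_n+\A\vw_n-\partial_t\vw_n-\Div\tn{W}_n
\end{equation}
is oscillating. It has zero mean by \eqref{zero}, as $\mean{\vw_n}\equiv0$ and
$\kappa$ does not depend on $x$. Set
\[
\tn{S}_n=\tn{S}+\tn{W}_n+\B\vg_n .
\]
Both added terms are trace-free, so $[\vm+\vw_n,\tn{S}_n]$ is a continuous
solution of \eqref{lin}. By \eqref{wave} and Lemma \ref{L1}, its defect differs
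from the left-hand side of \eqref{pos}, taken at $s=s_n$, by a term that tends to
zero uniformly. It is therefore a subsolution for all large $n$.

Finally, $\cos^2(n\phi_j)\to\frac12$ weakly in $L^2(Q_j)$, and
$a_j\geq\tr\tn{D}/(10N\Ov{\sigma})$ on $Q_j$ by \eqref{comp}. Hence
\[
\lim_{n\to\infty}\|\vw_n\|^2=\frac12\sum_ja_j^2\int_{Q_j}\chi_j^2
\geq\frac14\sum_ja_j^2|Q_j|\geq\frac{\|\tr\tn{D}\|^2}{(20N\Ov{\sigma})^2}>0 .
\]
The lemma follows once finitely many $n$ are discarded.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

Given any finite list $\vm^{(1)},\dots,\vm^{(r)}$ of fields with the required
properties, possibly empty, we construct one more. As
$|\Ov{\vm}|<\vr\sigma=|\vm^{(j)}|$ a.e., there is $\varepsilon>0$ with
$\varepsilon<\|\vm^{(j)}-\Ov{\vm}\|^2$ for all $j\leq r$.

Starting from $[\vm_1,\tn{S}_1]=[\Ov{\vm},\Ov{\tn{S}}]$, we apply Lemma \ref{L2}
repeatedly, each time with $n$ large. This gives subsolutions $[\vm_k,\tn{S}_k]$,
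with defects $\tn{D}_k$, whose increments $\vc{d}_k=\vm_{k+1}-\vm_k$ vanish at
the endpoints of $I$ and satisfy
\begin{gather}
\|\tr\tn{D}_k\|\leq21N\Ov{\sigma}\,\|\vc{d}_k\|,\label{it1}\\
|(\vc{d}_k,\vm_k-\vm_i)|\leq2^{-k}\quad(i\leq k),\qquad
|(\vc{d}_k,\vm^{(j)}-\Ov{\vm})|\leq\varepsilon2^{-k}\quad(j\leq r).\label{it2}
\end{gather}
The finitely many conditions \eqref{it2} at stage $k$ can be met because
$\vw_n\to0$ weakly.

Summing the identities
$\|\vm_{k+1}-\vm_i\|^2-\|\vm_k-\vm_i\|^2=\|\vc{d}_k\|^2+2(\vc{d}_k,\vm_k-\vm_i)$,
we obtain
\[
\Bigl|\,\|\vm_l-\vm_i\|^2-\sum_{k=i}^{l-1}\|\vc{d}_k\|^2\Bigr|\leq2^{2-i}
\qquad\text{for }l>i .
\]
Since $|\vm_l|\leq\vr\sigma$, the case $i=1$ shows that
$\sum_k\|\vc{d}_k\|^2<\infty$. The same inequality then shows that $\vm_k$ is a
Cauchy sequence in $L^2(Q;\R^N)$. Let $\vm$ be its limit. We have
$|\tn{D}_k|\leq\tr\tn{D}_k$ by positivity, so $\tn{D}_k\to0$ in $L^2$ by
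\eqref{it1}. As the $\vm_k$ are uniformly bounded, it follows that
\[
\tn{S}_k=\frac{\vm_k\otimes\vm_k}{\vr}+\tn{D}_k\to\frac{\vm\otimes\vm}{\vr}
\quad\text{in }L^2(Q).
\]

In the weak form \eqref{weak} of the momentum equation for $[\vm_k,\tn{S}_k]$,
the initial value is fixed and the right-hand side converges. Hence
$\vm_k(\tau,\cdot)$ converges weakly in $L^2(\Omega;\R^N)$ for \emph{every}
$\tau\in I$. The limit equals $\vm(\tau,\cdot)$ for a.e.\ $\tau$, and we take it
as the definition of $\vm(\tau,\cdot)$ for the other $\tau$. Then
$[\vm,\vm\otimes\vm/\vr]$ solves \eqref{lin}. The endpoint values and the convex
constraint $|\vm_k(\tau,\cdot)|\leq\vr(\tau,\cdot)\sigma(\tau)$ pass to the weak
limit. Lastly, \eqref{it2} yields
\[
|(\vm-\Ov{\vm},\vm^{(j)}-\Ov{\vm})|\leq\varepsilon<\|\vm^{(j)}-\Ov{\vm}\|^2,
\]
so $\vm\neq\vm^{(j)}$ for all $j\leq r$. This proves Proposition \ref{P1}, and
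the proof of Theorem \ref{T1} is complete. \qed

\begin{Remark}\label{Rodd}
Evenness of $K$ and $\psi$ served only to make the residuals \eqref{res0} and
\eqref{resn} have zero mean. For general kernels, let $\vg$ be either residual,
and add to the corresponding momentum the spatially constant vector $\vc{z}(t)$
given by $\vc{z}'=\kappa\vc{z}+\mean{\vg}$, $\vc{z}(0)=0$. The residual becomes
$\vg-\mean{\vg}+\A\vc{z}$. It has zero mean, because
$\intO{\psi*\vr}=\intO{\psi}\intO{\vr}$. From $\kappa\leq1$ we get
$|\vc{z}|\leq Te^T\max_t|\mean{\vg}|$. Thus $\vc{z}$ is bounded independently of
$\sigma$ in Section \ref{sub}, and it tends to zero uniformly as $n\to\infty$ in
Lemma \ref{L2}. The rest of the argument is unchanged, except that the value at
$t=T$ is no longer preserved. Theorem \ref{T1} does not use that value.
\end{Remark}

\section{Dissipative solutions}
\label{d}

To prove Theorem \ref{T2}, we keep the density at rest and let the speed decay.
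On the time interval $[0,3T/2]$ take
\[
\vr=\vr_0,\qquad \sigma(t)=\sigma_0e^{-\beta t},\qquad
\beta=\sup H+4M\|\psi\|_\infty,\qquad M=\intO{\vr_0}.
\]
For large $\sigma_0$, the pair $\Ov{\vm}=0$,
$\Ov{\tn{S}}=N^{-1}\vr_0\sigma^2\,\tn{I}+\B\vc{f}$ is a subsolution. Apply
Proposition \ref{P1} separately on $[0,T/2]$, $[T/2,T]$ and $[T,3T/2]$. Fix one
solution on the first interval and one on the third, and let the middle one vary.
All these momenta vanish at the endpoints of their intervals, so by \eqref{weak}
they join into infinitely many weak solutions $[\vr_0,\vu]$ on $[0,3T/2]$. They
coincide on $[0,T/2]$ and are pairwise distinct on $[T/2,T]$. For every $t$ they
satisfy $|\vu(t,\cdot)|\leq\sigma(t)$ a.e.\ in $\Omega$, with equality for a.e.\
$t$.

Choose a time $t_*\in(0,T/2)$ at which equality holds, and put
$\vu_0=\vu(t_*,\cdot)$. Only the kinetic part of $\mathcal{E}$ depends on time,
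and \eqref{m3} gives
\[
\mathcal{P}\geq-M\sigma^2\sup H-4M^2\sigma^2\|\psi\|_\infty=-\beta M\sigma^2 .
\]
Therefore, for every $\tau\in[t_*,t_*+T]$,
\[
\mathcal{E}(\tau)-\mathcal{E}(t_*)
\leq\frac M2\bigl(\sigma(\tau)^2-\sigma(t_*)^2\bigr)
=-\beta M\int_{t_*}^\tau\sigma^2\dd t\leq\int_{t_*}^\tau\mathcal{P}\dd t .
\]
The system is autonomous, and $[t_*,t_*+T]$ contains $[T/2,T]$. So the translates
$[\vr_0,\vu(t_*+\cdot,\cdot)]$ are infinitely many dissipative weak solutions on
$[0,T]$ with the data $[\vr_0,\vu_0]$. \qed

\end{document}
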